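# Hidden wormholes of arbitrarily large mass from the Goroff–Sagnotti action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden wormholes were recently found numerically, in a narrow window of Planckian masses, in four-dimensional gravity with the Goroff–Sagnotti term. We give an analytic theory of these geometries, which also allows higher powers of the Weyl tensor with nonnegative coefficients. We prove that a black hole interior is future complete, has no inner horizon and tends to a unique Kantowski–Sachs attractor as soon as the Wald entropy of its spheres starts to grow. We then construct exact vacuum solutions with such an interior for every sufficiently large mass, with a curvature bound independent of the mass. Their exteriors follow an asymptotically flat solution with exponential accuracy out to an exponentially large radius. A second family has the same exterior to this accuracy and a singular interior.

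***Introduction.***— Black holes in General Relativity are geodesically incomplete [1]. Among the complete alternatives, the one-way hidden wormhole [2,3] stands out because it needs no inner horizon: behind the event horizon the spheres shrink to a throat and then expand. Deriving such a geometry from a purely gravitational action is difficult. The closed-form regular black holes of Refs. [4,5] require infinite towers of terms in higher dimensions, or non-polynomial Lagrangians in four.

The simplest polynomial candidate is the Goroff–Sagnotti term [6]. Daas *et al.* [7] obtained its static equations and integrated them up to the horizon. Del Porro, Platania and Silveravalle [8] continued the integration inward and found a throat followed by an anisotropic cosmology. Their evidence is numerical and covers $1\lesssim M/\lambda^{1/4}\lesssim2.5$, where $\lambda$ is the coupling in Planck units. The late-time behavior is identified through a Frobenius ansatz, and completeness is checked for radial geodesics. In the related Einstein–Weyl theory, a computer-assisted existence proof is available for black hole exteriors near one horizon radius [9].

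In this Letter we prove two results. Theorem 1 gives a necessary and sufficient condition for an interior of any size to open into a cosmology, and determines its entire future. Theorem 2 shows that this condition is met for all sufficiently large masses. The exterior of these solutions is controlled up to a finite, exponentially large radius, a limitation we discuss after the theorem.

***Actions polynomial in the Weyl tensor.***— We set $G=1$ and consider

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R+\frac\lambda8C^3+\sum_{2i+3n\ge4}c_{in}(C^2)^i(C^3)^n\Big],\tag{1}
$$

with $C^2=C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$ and $C^3=C_{\mu\nu}{}^{\rho\sigma}C_{\rho\sigma}{}^{\alpha\beta}C_{\alpha\beta}{}^{\mu\nu}$. We assume $\lambda>0$ and a finite sum with $c_{in}\ge0$. The theory of Ref. [8] has $c_{in}=0$.

In conformal-to-Kundt form [10], a static spherical metric reads

$$
ds^2=\Omega^2(x)\big[\mathcal H(x)\,dv^2-2\,dv\,dx+d\Omega_2^2\big].\tag{2}
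$$

The areal radius is $r=\Omega$, and $x$ increases inward. With $W=2+\mathcal H''$ and $w=W/\Omega^2$, one has $C^2=w^2/3$ and $C^3=w^3/18$. Taking $\ell=(\lambda/48)^{1/4}$ as the unit of length, the Lagrangian is $R+F(w)$, where

$$
F=\tfrac13w^3+\sum_{n\ge4}f_nw^n,\qquad f_n\ge0.\tag{3}
$$

We work on the branch $w>0$, which contains the positive-mass exterior, and define

$$
\begin{gathered}
p=F_w\ge w^2,\qquad P=1+p,\qquad V=wp-F,\\
u=\Omega^2p,\qquad \Phi=\Omega^2P .
\end{gathered}\tag{4}
$$

On a horizon, $\pi\Phi$ is the Wald entropy [11]. We use the same name for it on every sphere.

***Equations of motion and the entropy criterion.***— The symmetry can be imposed in the action [12]. Up to a total derivative this gives $L=\Omega^2W-6\mathcal H\Omega'^2+\Omega^4F$. Varying $\mathcal H$ and $\Omega$, and imposing the reparametrization constraint that the energy of $L$ vanish, we find

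$$
\Phi''=6\Omega'^2,\tag{5a}
$$
$$
6(\mathcal H\Omega')'=\Omega^3(wp-2F-w),\tag{5b}
$$
$$
\mathcal H'\Phi'+6\mathcal H\Omega'^2+2\Phi=\Omega^4V.\tag{5c}
$$

For $F=w^3/3$, the last two are the equations used in Refs. [7,8]. The first says that the entropy is convex, so once it grows it keeps growing. In $f(R)$ gravity, by contrast, the null energy condition forbids an entropy bounce [13].

There is a second monotone quantity,

$$
J=\mathcal H'\Phi-3\mathcal Hu'=\mathcal H'\Phi+6\mathcal H\Omega\Omega'-3\mathcal H\Phi'.\tag{6}
$$

Let $E_1,E_2,E$ be the left minus the right sides of (5a), (5b), (5c). Differentiation gives

$$
J'-2\Phi=\Omega E_2-2E-3\mathcal HE_1,\qquad E'=\mathcal H'E_1+2\Omega'E_2.\tag{7}
$$

Hence $J'=2\Phi$ on solutions. This is a spherical counterpart of the scaling charges used to exclude inner horizons in Ref. [14].

Consider a solution that is analytic at a horizon $x_H$, with $\mathcal H(x_H)=0$, $\mathcal H'(x_H)>0$ and $w(x_H)>0$. Its *interior* is the maximal continuation to $x>x_H$ with $\Omega,\mathcal H,w>0$. There the metric has the Kantowski–Sachs form

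$$
ds^2=-d\tau^2+a^2d\rho^2+r^2d\Omega_2^2,\qquad a=\Omega\sqrt{\mathcal H},\qquad d\tau=\frac{\Omega\,dx}{\sqrt{\mathcal H}} .
$$

Dots denote $d/d\tau$, and we set

$$
H=\dot r/r,\qquad \sigma=\dot a/a-H,\qquad X=\dot\Phi/\Phi,\qquad k=r^{-2}.
$$

**Theorem 1.** *Suppose that $\Phi'>0$ at one point of the interior. Then:*

1. *The interior extends to $\tau=\infty$ without an inner horizon, and its polynomial curvature invariants are bounded.*
2. *The functions $w,H,\sigma$ tend to positive constants that depend only on $F$. In particular $r\to\infty$, and there is a throat if $\Omega'(x_H)<0$.*
3. *Every causal geodesic in the interior is future complete.*

*If instead $\Phi'\le0$ throughout the interior, then $r$ is bounded.*

The last statement follows from $r^2\le\Phi\le\Phi(x_H)$. We prove the others next.

***Attractor and geodesic completeness.***— The definitions and Eqs. (5a), (5b) give the autonomous system

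$$
\begin{aligned}
\dot k&=-2Hk, & \dot p&=P(X-2H),\\
\dot\sigma&=\tfrac12w-k-\sigma^2-\sigma H, & \dot X&=(\sigma-H-X)X+6H^2/P,\\
\dot H&=\tfrac16(wp-2F-w)-2H^2-\sigma H .
\end{aligned}\tag{8}
$$

It is analytic for $w>0$, since $F_{ww}>0$. Write $J=ar^2j$, so that

$$
j=2\sigma P+6H-3PX,\qquad \dot j+(\sigma+3H)j=2kP.\tag{9}
$$

Because $J(x_H)=\mathcal H'\Phi>0$ and $J'>0$, we have $j>0$ in the whole interior. If $X>0$ at a time $\tau_1$, convexity keeps $X>0$ afterwards.

The constraint (5c) reads $2\sigma PX+6H^2+2kP=V$. Eliminating $\sigma$ in favor of $j$ turns it into a sum of nonnegative terms:

$$
\tfrac32(X-2H)^2+\tfrac32(1+2p)X^2+2kP+jX=V.\tag{10}
$$

Following the method of monotone functions in homogeneous cosmology [15], we introduce

$$
\mathcal L=\frac X{\sqrt P}\,e^{-3/(2P)} .
$$

Equations (8) and (9) yield

$$
\frac{\dot{\mathcal L}}{\mathcal L}=\sigma-\frac{3X}2+\frac{6H^2}{PX}+\frac{3(X-2H)}{2P}
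=\frac j{2P}+\frac{3(X-2H)^2}{2PX}>0.\tag{11}
$$

Thus $X\ge\mathcal L_1\sqrt P$ for $\tau\ge\tau_1$, where $\mathcal L_1=\mathcal L(\tau_1)$. The second term of (10) then gives $3pP\mathcal L_1^2\le V\le wp$. As $P\ge1+w^2$, we obtain

$$
3\mathcal L_1^2\le w\le\frac1{3\mathcal L_1^2}.\tag{12}
$$

Equation (10) now bounds $X$, $H$, $k$ and, since $X\ge\mathcal L_1$, also $j$. Equation (9) bounds $\sigma$. The orbit therefore stays in a compact subset of $\{w>0,\ X>0\}$ and exists for all $\tau$. Since $\dot{\mathcal H}=2\sigma\mathcal H$ and $\dot r=Hr$, neither $\mathcal H$ nor $r$ reaches zero.

The orthonormal Riemann components are $H^2+k$, $H^2+\sigma H$, $\ddot r/r$ and $\ddot a/a$. By (8), they are polynomials in $w$, $k$, $H^2$ and $\sigma H$, so they are bounded for $\tau\ge\tau_1$. Before $\tau_1$ the metric (2) is analytic on a compact $x$-interval. This proves part 1.

The limit set of the orbit is nonempty, compact and invariant, and $\mathcal L$ is constant on it. By (11), it satisfies $j=0$ and $X=2H$. Along each of its orbits $p$ is therefore constant, and so are $X$, $H$ and $\sigma$. Equations (8)–(10) then require

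$$
k=0,\qquad s\equiv\frac\sigma H=\frac{3p}P,\qquad w=2s(s+1)H^2,\qquad V=6(1+2p)H^2 .
$$

Eliminating $H$ gives

$$
1-\frac F{wF_w}=\frac{(1+2p)(1+p)^2}{p^2(1+4p)}.\tag{13}
$$

The left side is nondecreasing in $w$, because $F$ has nonnegative coefficients. The right side is strictly decreasing. The limit set is thus a single point, with $H=X/2>0$, and $r\to\infty$. If $r$ initially decreases, it attains a minimum, which is strict by analyticity. This proves part 2.

Finally, a causal geodesic with affine parameter $\varsigma$, momentum $E_0$ along $\rho$ and angular momentum $L_0$ obeys

$$
(d\tau/d\varsigma)^2=\kappa+E_0^2/a^2+L_0^2/r^2,\qquad\kappa\in\{0,1\}.
$$

Both scale factors tend to infinity, so the right side is bounded at late times. Reaching $\tau=\infty$ takes infinite affine parameter. This proves part 3. ∎

For the Goroff–Sagnotti theory, Eq. (13) becomes $2p^3-13p^2-12p-3=0$. Its positive root $p\simeq7.345$ gives $d\ln a^2/d\ln r\to2(1+s)\simeq7.28$, the exponent of Ref. [8]. It also gives $H\to0.99\,\lambda^{-1/4}$. Ref. [8] quotes $1.5\,\lambda^{-1/4}$ for this rate, but the trace equation $R=\lambda C^3/8$ fixes the value stated here.

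At a throat, $\Phi'=\Omega^2F_{ww}w'$. The criterion therefore holds whenever the Weyl curvature is still growing there, as Ref. [8] reports for its example. Given that one numerical sign, Theorem 1 establishes the rest of that interior. The criterion is also an open condition, so the outcome is nonlinearly stable under small changes of the homogeneous data.

***Solutions of large mass.***— The small parameter of the problem is $\epsilon=\ell^2/(2M)^2$.

**Theorem 2.** *There are constants $\epsilon_0,c,K>0$, depending only on $F$, with the following property. For every mass $M$ with $\epsilon<\epsilon_0$, there is an exact asymptotically flat vacuum solution $g_M$ of ADM mass $M$ on $r\ge4M$. There are also two one-parameter families $g^\pm$ of exact vacuum solutions, analytic across a nondegenerate horizon, such that:*

1. *Their exteriors extend to $r_\infty=2Me^{c/\epsilon}$. On them, $\Omega$ and $\mathcal H/(x-x_H)$ take their Schwarzschild values up to relative errors $O(\epsilon^2)$. For $4M\le r\le r_\infty$, the functions $\Omega,\Omega',\mathcal H$ agree with those of $g_M$ up to relative errors $e^{-c/\epsilon}$.*
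2. *Each $g^+$ is a hidden wormhole: it has a throat and satisfies conclusions 1–3 of Theorem 1. Throughout its interior, $|R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}|\le K/\lambda$ and $r\ge cM$.*
3. *Each $g^-$ ends after a finite proper time on a spacelike surface where $\nabla_\alpha C_{\mu\nu\rho\sigma}\nabla^\alpha C^{\mu\nu\rho\sigma}$ diverges.*

The proof is in the Supplemental Material. On a curved background, Eqs. (5) contain a fast mode that oscillates outside the horizon and grows inside it. We build an exponentially accurate approximate solution and then shift its Weyl curvature at the horizon by an exponentially small amount. A positive shift grows until the entropy turns around. A negative shift drives $w$ to zero.

The theorem does not give a spacetime that is both vacuum everywhere and exactly asymptotically flat. The numerical solutions of Ref. [8] are likewise matched to a truncated series at a finite radius. We can, however, confine the discrepancy to a distant shell. Interpolating between $g^+$ and $g_M$ there gives a smooth, asymptotically flat, causally geodesically complete hidden wormhole of mass $M$. It solves the field equations with a source of size $e^{-c'/\epsilon}$, supported at radii of order $Me^{c'/\epsilon}$, for a constant $c'>0$.

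We expect, but have not proved, that this source cannot be removed for generic masses. Asymptotic flatness should eliminate both components of the oscillating mode, leaving no parameter with which to regularize the horizon. Einsteinian cubic gravity has such an obstruction for one sign of its coupling [16].

***Conclusions.***— Hidden wormhole interiors in the Goroff–Sagnotti theory occur at arbitrarily large masses, and they persist when higher Weyl terms with nonnegative coefficients are added. Their fate is decided by the sign of $\Phi'$, and their late-time state is unique.

Theorem 2 also limits what can be inferred from the exterior. The families $g^\pm$ agree outside the horizon to all orders in $\epsilon$, yet only one is regular. The bounce is a property of the exact equations of (1), which the effective field theory expansion does not determine.

We have not computed $\epsilon_0$, and we do not claim that $g^+$ continues the particular numerical branch of Ref. [8]. Stability against inhomogeneous perturbations and formation by collapse remain open.

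## Supplemental Material

Here we prove Theorem 2. The letters $c$ and $K$ denote positive constants that depend only on $F$ and may change between lines. We write $f\asymp g$ for $c\le f/g\le K$, and take $\epsilon$ sufficiently small.

***First-order system.***— Measure $\Omega$, $x$ and $\mathcal H$ in units with $2M=1$, keeping $w,H,X,j$ in units of $\ell$. The right sides of (5b) and (5c) acquire a factor $1/\epsilon$, and

$$
w=\frac{\epsilon W}{\Omega^2},\qquad H=\frac{\sqrt{\epsilon\mathcal H}\,\Omega'}{\Omega^2},\qquad X=\frac{\sqrt{\epsilon\mathcal H}\,\Phi'}{\Omega\Phi},\qquad j=\sqrt{\frac\epsilon{\mathcal H}}\,\frac J{\Omega^3}.\tag{S1}
$$

Since $\Omega^2=\Phi-u$, inverting $p=F_w(w)$ gives

$$
W(u,\Phi)=\epsilon^{-1}\sqrt{u(\Phi-u)}\,\big[1+O(\sqrt p)\big],
$$

where the bracket is analytic in $\sqrt p$ near zero. With $\Pi=\Phi'$, $q=\mathcal Hu'/\Phi$ and $B=4-J\Pi/\Phi^2$, Eqs. (5a), (6) and $J'=2\Phi$ become

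$$
\begin{aligned}
\Phi'&=\Pi, & \Pi'&=\frac{3(\Pi-u')^2}{2(\Phi-u)}, & J'&=2\Phi,\\
\mathcal H'&=J/\Phi+3q, & u'&=\Phi q/\mathcal H, & 3q'&=W(u,\Phi)-B.
\end{aligned}\tag{S2}
$$

The Schwarzschild values are $\Phi=x^{-2}$, $J=3-2/x$, $\mathcal H=x^3-x^2$ and $W=B=6x$.

Suppose the last equation of (S2) holds only with an extra term $\varrho$ on its right side. Then the two identities (7) gain the terms $\varrho\Phi$ and $\varrho\Phi'$, respectively. Eliminating $E_2$ gives

$$
(E/\Omega^4)'=\varrho\,p'/\Omega^2.\tag{S3}
$$

In particular, a solution of (S2) with $E=0$ at one point solves all of (5).

***An approximate solution.***— We iterate on shrinking complex domains, as in Neishtadt's method [17]. Let $U$ be analytic on a disk $|x|<b$, with $2\le b\le3$. Denote its supremum by $\|U\|_b$, and the largest supremum of $U,U',U''$ by $\|U\|_{2,b}$. Put $u=x^4U$ and $\psi=1/\Omega$, and solve in turn

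$$
\begin{gathered}
\psi''=\tfrac12\psi^3u'',\qquad\psi(0)=0,\quad\psi'(0)=1,\\
\Phi=\psi^{-2}+u,\qquad J=3-\frac2x+2\int_0^x(\Phi-\xi^{-2})\,d\xi,\\
\mathcal H'=(J+3\mathcal Hu')/\Phi,\qquad\mathcal H(0)=0.
\end{gathered}
$$

The first line is Eq. (5a). If $\|U\|_{2,b}$ is below a fixed small constant, its integral form is a contraction. The equation for $\mathcal H$ is linear with analytic coefficients. The results have the form

$$
\psi=x+x^7m_1,\qquad \mathcal H=x^3-x^2+x^8m_2,\qquad 2+\mathcal H''=6x+x^6m_3 .
$$

The $m_i$ are analytic and vanish for $U=0$. In the norm $\|\cdot\|_b$, they are Lipschitz functions of $U$ with respect to $\|\cdot\|_{2,b}$. Division by powers of $x$ costs nothing, by the maximum principle.

The only equation left is $U=T[U]$, where

$$
T[U]=x^{-4}\psi^{-2}F_w\big(\epsilon\psi^2(2+\mathcal H'')\big)=36\epsilon^2\big[1+O(\epsilon+\|U\|_{2,b})\big].
$$

This map satisfies

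$$
\|T[U]-T[\tilde U]\|_b\le K\epsilon^2\|U-\tilde U\|_{2,b}.
$$

Counting powers also shows that $U-\tilde U=O(x^n)$ implies $T[U]-T[\tilde U]=O(x^{n+5})$.

Set $U_0=0$, $U_{n+1}=T[U_n]$, $b_n=3-n\beta\epsilon$ and $d_n=\|U_{n+1}-U_n\|_{b_n}$, so that $d_0\le K\epsilon^2$. Cauchy's estimate gives

$$
\|U_{n+1}-U_n\|_{2,b_{n+1}}\le2d_n/(\beta\epsilon)^2 .
$$

For a large fixed $\beta$, induction yields $d_{n+1}\le d_n/2$ and $\|U_n\|_{2,b_n}\le4K/\beta^2$, which is as small as required.

Stop at $n=\lfloor1/(2\beta\epsilon)\rfloor$ and mark the resulting functions with a bar. We have $\bar U=O(\epsilon^2)$ on $|x|<5/2$, so its derivatives are $O(\epsilon^2)$ on any fixed smaller disk. Hence $\bar m_i=O(\epsilon^2)$ and $\bar U=36\epsilon^2[1+O(\epsilon)]$ there. The function $\bar{\mathcal H}$ has a simple zero at $x_H=1+O(\epsilon^2)$, and no other zero in $(0,2]$.

The difference $T[\bar U]-\bar U$ is $O(\epsilon^22^{-n})$ and vanishes to order $5n$ at the origin. By the Schwarz lemma, the barred functions solve (S2) with an error

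$$
|\varrho|\le e^{-c_0/\epsilon}x^N,\qquad 0<x\le2.\tag{S4}
$$

Here $c_0>0$ is a constant, and $N$ is any fixed integer. Since $\bar E/\bar\Omega^4\to0$ as $x\to0$, Eq. (S3) gives $\bar E(x_H)=O(e^{-c_0/\epsilon})$.

***Exact solutions at the horizon.***— Fix a small $c_1<c_0/2$ and a parameter $\delta$ with

$$
e^{-2c_1/\epsilon}\le|\delta|\le e^{-c_1/\epsilon}.
$$

At $x_H$, prescribe

$$
\mathcal H=q=0,\qquad\Phi=\bar\Phi,\qquad J=\bar J,\qquad u=\bar u+\epsilon^2\delta,
$$

and choose $\Pi$ so that $E=0$. Because $\partial_u(\Omega^4V/\epsilon)=O(1)$, this gives $\Pi-\bar\Pi=O(\epsilon^2|\delta|)$. The families $g^\pm$ correspond to the two signs of $\delta$.

Write $y=x-x_H$ and $\mathcal H=yA$. Then $A$ and $q/y$ are the averages over $[0,y]$ of $J/\Phi+3q$ and $(W-B)/3$, and $u'=\Phi(q/y)/A$. In this form (S2) is a contraction on a small complex disk. It thus has a unique analytic solution with the given data.

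Let $\Delta$ denote an exact quantity minus its barred counterpart, and put

$$
\chi=\Delta u/\epsilon^2,\qquad\eta=\Delta q,\qquad \Sigma=|\Delta\Phi|+|\Delta\Pi|+|\Delta J|.
$$

Consider the region

$$
|y|\le\tfrac14,\qquad u>0,\qquad|\chi|\le2^{10},\qquad \Sigma+|\Delta A|\le\tfrac1{10}.\tag{S5}
$$

In it $q'$ is bounded, and hence so are $q/y$ and $u'$. Also $\bar q/y=O(\epsilon^2)$ and $\partial_uW\asymp1/(\epsilon\sqrt u)$. Subtracting the two copies of (S2) gives

$$
\begin{aligned}
\eta'&=\gamma\chi+O(\Sigma+\epsilon^2|\delta|),\qquad\gamma\asymp1,\\
\epsilon^2\chi'&=\frac\Phi A\,\frac\eta y+O\big(\epsilon^2|\Delta\Phi|+\epsilon^2|\Delta A|\big),\\
\Delta\Pi'&=O(\Sigma+\epsilon^2|\chi|+\epsilon^2|\chi'|),\\
(y\Delta A)'&=3\eta+O(|\Delta\Phi|+|\Delta J|),
\end{aligned}\tag{S6}
$$

together with $\Delta\Phi'=\Delta\Pi$ and $\Delta J'=2\Delta\Phi$. At $y=0$ we have $\chi=\delta$, $\Delta\Pi=O(\epsilon^2|\delta|)$ and $\eta=\Delta\Phi=\Delta J=\Delta A=0$.

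***The exterior.***— For $-\epsilon^2\le y\le0$, let $\mathcal N(y)$ be the supremum over $[y,0]$ of $|\chi|+\epsilon^{-2}(\Sigma+|\Delta A|)$. Equations (S6) give $|\eta/y|\le K\mathcal N$ and

$$
\mathcal N(y)\le K|\delta|+K\epsilon^{-2}\int_y^0\mathcal N .
$$

Gronwall's inequality yields $\mathcal N\le K|\delta|$.

For $0<x\le x_H-\epsilon^2$, define $\Lambda=1/(x|y|)$ and

$$
\mu=-\frac{\bar\Phi}{\bar{\mathcal H}}\asymp\frac1{x^4|y|},\qquad \nu=\tfrac13\partial_uW(\bar u,\bar\Phi)\asymp\frac1{\epsilon^2x^3}.
$$

The logarithmic derivatives of $\mu$, $\nu$, $\Lambda$ and $\bar{\mathcal H}$ are $O(\Lambda)$. Introduce the vector

$$
Z=\Big(x^2\Delta\Phi,\ x^3\Delta\Pi,\ x\Delta J,\ \Delta\mathcal H/\bar{\mathcal H},\ \Lambda\sqrt{\nu/\mu}\,\Delta u,\ \Lambda\Delta q\Big).
$$

Then $|\Delta u|/\bar u\le K|Z|/(\epsilon x^{7/2})$. Assume for now that $|Z|\le\epsilon^2x^6$. The largest quadratic remainder in $\Delta W$ is of order $x(\Delta u/\bar u)^2=O(|Z|)$, and (S2) gives

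$$
\begin{aligned}
\Delta u'&=-\mu\Delta q+O(\epsilon^2x^3|Z|), & \Delta\Pi'&=O(x^{-4}|Z|),\\
\Delta q'&=\nu\Delta u+O(|Z|+|\varrho|), & \Delta\mathcal H'&=O(x|Z|).
\end{aligned}
$$

Up to terms $O(\Lambda|Z|+\Lambda|\varrho|)$, the first four components of $Z$ are therefore constant, while

$$
Z_5'=-\sqrt{\mu\nu}\,Z_6,\qquad Z_6'=\sqrt{\mu\nu}\,Z_5 .
$$

These large terms generate a rotation and drop out of the Euclidean norm:

$$
\big|\,|Z|'\,\big|\le K\Lambda\,(|Z|+|\varrho|).\tag{S7}
$$

At $y=-\epsilon^2$ we have $|Z|\le K|\delta|$. Integrating outward gives

$$
|Z|\le K|\delta|(\epsilon x)^{-K}.
$$

For small $c$ and $x\ge\frac12e^{-c/\epsilon}$, this is below $e^{-c_1/(2\epsilon)}$, which is much smaller than $\epsilon^2x^6$. The assumption on $Z$ thus holds on the whole range, by continuity.

To construct $g_M$, solve (S2) with $Z=0$ at a point $x_i>0$ and integrate inward to $x=2/3$. Choose $N$ in (S4) larger than both $6$ and the constant in (S7). Then $|Z|\le Ke^{-c_0/\epsilon}x^N$, uniformly in $x_i$. As $x_i\to0$, a subsequence converges to a solution on $(0,2/3]$ with the same bound.

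For this solution, $E/\Omega^4$ is constant and tends to zero as $x\to0$, so $E=0$. In Schwarzschild coordinates its metric functions are $1-1/r+O(r^{-6})$, so its mass is $M$. Comparing both $g^\pm$ and $g_M$ with the barred solution proves part 1.

***Growth behind the horizon.***— At $y=0$, Eq. (S6) shows that $\chi'$ has the sign of $\delta$. Suppose this remains true up to some $y>0$ within the region (S5). Then $|\chi|$ increases from $|\delta|$, and (S6) gives in turn

$$
\Sigma\le K\epsilon^2|\chi|,\qquad\eta'\asymp\chi,\qquad|\Delta\Phi|+|\Delta J|\le K\epsilon^2|\eta|,\qquad|\Delta A|\le K|\eta|.
$$

The second line of (S6) becomes $\epsilon^2\chi'\asymp\eta/y$, so $\chi'$ cannot vanish and its sign persists. Moreover $(\eta^2)'\le K\epsilon^2(\chi^2)'$. Hence $\eta=O(\epsilon)$, and the last condition in (S5) is never saturated.

From $|\eta|'\ge c|\chi|$ and $|\chi|'\ge c|\eta|/\epsilon^2$, we get

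$$
|\chi|\ge|\delta|\cosh(cy/\epsilon).
$$

The constant here does not depend on $c_1$. For $c_1$ small enough, the solution therefore leaves (S5) at some $y<1/4$. It does so through $\chi=2^{10}$ if $\delta>0$. It does so through $u=0$ if $\delta<0$, because $\bar u<100\epsilon^2$ on this interval.

Take $\delta<0$, and let $x_*$ be the point where $u=0$. If $u'(x_*)$ vanished, then $q(x_*)=0$ and $u''(x_*)=-\Phi B/(3\mathcal H)<0$. That contradicts $u>0$ just before $x_*$. Hence $u'(x_*)<0$ and $w\propto\sqrt{x_*-x}$ to leading order. The invariant

$$
\nabla_\alpha C_{\mu\nu\rho\sigma}\nabla^\alpha C^{\mu\nu\rho\sigma}=\tfrac13(\nabla w)^2+O(w^2)
$$

diverges, while $\Omega$ and $\mathcal H$ have finite positive limits. This proves part 3.

***The bounce.***— Take $\delta>0$, and let $x_1\le x_H+1/4$ be the point where $\chi=2^{10}$. There $q>0$ and $u\ge2^{10}\epsilon^2$, and $\Phi,\Pi,J$ are within $O(\epsilon^2)$ of their Schwarzschild values.

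Fix a small constant $u_0$. Follow the solution while $q>0$, $u\le u_0$ and $x\le x_1+\epsilon^{1/4}$. On this interval $\mathcal H$ and $u$ increase. Convexity gives $\Pi\ge\Pi(x_1)\ge-3$ and $\Phi\ge\Phi(x_1)-o(1)>1/2$.

For small $u_0$ we have $wp-2F<w$. Integrating (5b) from the horizon then shows that $\Omega'<0$, both at $x_H$ and beyond. Hence $\Phi<2$ and $J=J(x_1)+o(1)$. Consequently

$$
B\le6x_1+o(1)\le8,\qquad W\ge\frac{\sqrt u}{2\epsilon}\ge16 .
$$

The equation $\mathcal H'=(J+3\mathcal Hu')/\Phi$, together with $\int u'\le u_0$, gives $\mathcal H\le K$. Therefore

$$
q'\ge\frac{\sqrt u}{12\epsilon}\ge\frac u{12\epsilon},\qquad u'\ge\frac{cq}{\mathcal H}\ge cq.\tag{S8}
$$

So $q$ stays positive. No variable blows up, since $q'\le K/\epsilon$, $\mathcal H\ge\mathcal H(x_1)>0$ and $\Pi<u'$. By (S8),

$$
u\ge u(x_1)\cosh\big[c(x-x_1)/\sqrt\epsilon\,\big].
$$

Thus $u$ reaches $u_0$ at a point $x_2\le x_1+K\sqrt\epsilon\,\ln(1/\epsilon)$, inside the allowed interval.

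Let $\zeta$ be the length of the final stretch on which $u$ rises from $u_0/2$ to $u_0$. There $q'\ge c/\epsilon$ and $u'\ge cq/\mathcal H(x_2)$, so

$$
\zeta^2\le K\epsilon\,\mathcal H(x_2).
$$

Since $u=\Phi-\Omega^2$, at least one of two things happens on this stretch:

- $\Phi$ rises by at least $u_0/4$. Convexity then gives $\Pi(x_2)\ge u_0/(4\zeta)$.
- $\Omega^2$ falls by at least $u_0/4$. By the Cauchy–Schwarz inequality, $\Pi$ then rises by $6\int\Omega'^2\ge c/\zeta$.

Because $\Pi\ge-3$ and $\zeta$ is small, both cases give $\Pi(x_2)\ge c/\zeta>0$. Theorem 1 therefore applies, and $\Omega'(x_H)<0$ guarantees a throat.

***Bounds uniform in the mass.***— By (S1) and the estimate on $\zeta$, we have $X(x_2)\ge c$, and so $\mathcal L(x_2)\ge c$. Equations (9), (10) and (12) then bound $w,k,H,\sigma$ for $x\ge x_2$, independently of $M$.

On $[x_H,x_2]$ we have $\Omega,\Phi,J\asymp1$, $w\le K$, $\Pi\ge-3$ and $\mathcal H\ge cy$. Integrating (5b) gives $|\Omega'|\le K/\epsilon$. By (S1), $|jH|\le K$ and $jX\ge-K$. Equation (10), which holds for either sign of $X$, now bounds $X$ and $H$. The identity

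$$
2P\sigma H=jH-6H^2+3PXH
$$

bounds $\sigma H$. All orthonormal Riemann components are thus at most $K/\ell^2$. Finally $\Omega^2=\Phi/P\ge c$ throughout the interior, which means $r\ge cM$. This proves part 2 and completes the proof of Theorem 2. ∎

***The asymptotically flat completion.***— Interpolate $\Omega$ and $\mathcal H$ between $g^+$ and $g_M$ with a smooth cutoff on $e^{-c'/\epsilon}\le x\le2e^{-c'/\epsilon}$. Both metrics solve (S2), so each derivative of their difference costs at most a fixed power of $1/(\epsilon x)$. For small $c'$, the source required by the field equations is therefore at most $e^{-c'/\epsilon}$.

Take the Kruskal extension across the horizon. As for Schwarzschild, a causal geodesic can be incomplete only if it reaches an end of the range of $x$ at finite affine parameter. In the exterior, $|dr/d\varsigma|\le|E_0\Omega'|/\Omega^2\le K|E_0|$, which excludes this. In the two interiors it is excluded by Theorem 1 and its time reverse.
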